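\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vare}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title{The Hodgkin--Huxley equations with slow recovery:\\ Proving chaos using canards and blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that the Hodgkin--Huxley equations have chaotic solutions when the recovery variables $h$ and $n$ are sufficiently slow. The applied current is constant, and the rate functions, conductances and reversal potentials are those of 1952. To our knowledge, chaos in these equations was previously known only from numerical computations. On an interval of currents we obtain hyperbolic horseshoes, together with symbolic dynamics on a number of symbols that is unbounded towards one end of the interval. The proof uses blowup to carry the canard-based horseshoe of Kristiansen \cite{K21} from folded saddles to folded nodes, where we show that a single transverse return to the strong canard is enough. It follows that an explicit sign condition implies chaos near a generic singular Hopf bifurcation with two slow variables.
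\end{abstract}

\section{Introduction}
Slow-fast systems with one fast and two slow variables,
\begin{equation}\label{eq:sf}
\begin{aligned}
\vare\dot x&=f(x,w,\vare,\lambda),\\
\dot w&=g(x,w,\vare,\lambda),
\end{aligned}
\qquad x\in\R,\quad w\in\R^2,\quad \lambda\in\R,
\end{equation}
arise as reductions of many models in neuroscience and chemistry \cite{Kuehn}. For $0<\vare\ll1$ their dynamics is organized by the critical manifold $C=\{f(x,w,0,\lambda)=0\}$. The theorems of Tikhonov and Fenichel \cite{Fen,Kuehn} describe orbits away from the folds of $C$, and the blowup method \cite{KS,SW} describes them near the folds. At certain fold points, known as folded saddles and folded nodes, orbits pass from an attracting sheet of $C$ to a repelling one. Such orbits are called canards.

Canards can produce chaos, as Haiduc \cite{Hai} proved for the forced van der Pol equation. In a study of a friction oscillator, Kristiansen \cite{K21} isolated a particularly simple mechanism. An orbit that follows a canard can leave the repelling sheet at any point. A return mechanism therefore sends the canard to a whole curve on the attracting sheet. If this curve crosses the canard of a folded saddle transversally \emph{twice}, a horseshoe results. Here we adapt this idea to the classical model of nerve excitation.

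\subsection{Model}
We consider the space-clamped Hodgkin--Huxley equations \cite{HH}
\begin{equation}\label{eq:HH}
\begin{aligned}
\dot V&=I-120m^3h(V-115)-36n^4(V+12)-0.3(V-10.613),\\
\dot m&=\alpha_m(V)(1-m)-\beta_m(V)m,\\
\dot h&=\vare\sigma\,\bigl(\alpha_h(V)(1-h)-\beta_h(V)h\bigr),\\
\dot n&=\vare\,\bigl(\alpha_n(V)(1-n)-\beta_n(V)n\bigr).
\end{aligned}
\end{equation}
Here $V$ is the depolarization in mV and $I$ is a constant current. With $\Psi(u)=u/(e^u-1)$, the rates are
\begin{align*}
\alpha_m&=\Psi\left(\tfrac{25-V}{10}\right),&\alpha_h&=0.07e^{-V/20},&\alpha_n&=0.1\,\Psi\left(\tfrac{10-V}{10}\right),\\
\beta_m&=4e^{-V/18},&\beta_h&=\bigl(e^{(30-V)/10}+1\bigr)^{-1},&\beta_n&=0.125e^{-V/80}.
\end{align*}
The original equations have $\vare=\sigma=1$. Already there, $h$ and $n$ are much slower than $V$ and $m$, and $\sigma=1$, $0<\vare\ll1$ is the standard singular perturbation that expresses this, see \cite{Car,RW}. We allow any fixed $\sigma\in(0,1]$, so that sodium inactivation may be slower still.

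\subsection{Background}
Guckenheimer and Oliva \cite{GO} gave numerical evidence of a horseshoe in \eqref{eq:HH} for $\vare=\sigma=1$. Chaotic solutions have also been computed for slowed gating variables \cite{DNK,DIK}. Rubin and Wechselberger \cite{RW} described the singular limit. In particular, they found that a folded node appears at $I\approx4.8$, when the rest state crosses a fold of the critical manifold. There are rigorous results on chaos in related membrane models, notably by Terman \cite{Ter} for bursting. However, we know of no proof that \eqref{eq:HH} is chaotic for any values of $I$, $\vare$ and $\sigma$.

The crossing of a fold by an equilibrium is called a folded saddle-node of type II. It is the singular limit of a singular Hopf bifurcation, and the question of chaos arises for this bifurcation in general. Period doubling and more complicated dynamics were found numerically in \cite{G08,GM,Zaks}. On the rigorous side, Kristiansen \cite{K23} constructed small singular cycles along the strong canard and proved, for analytic systems, that a family of periodic orbits connects them to the Hopf cycles. That work does not address chaos.

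We prove that \eqref{eq:HH} is chaotic on an interval of currents for all $0<\vare\ll1$, see Theorem~\ref{thm:HH}. The case $\vare=1$ is not covered. The mechanism of \cite{K21} cannot be used as it stands, because the small singular cycles provide only \emph{one} crossing. Our main observation is that a folded node supplies the missing ones. Its secondary canards converge to the strong canard as $\vare\to0$ \cite{BKW}, so a curve that crosses the strong canard crosses all of them. We show that one crossing gives a full shift on $k+1$ symbols as a factor, whenever the eigenvalue ratio of the node is less than $1/(2k+1)$, $k\ge1$. We then give a sign condition that places the small singular cycles on the folded node side of the bifurcation. It holds for \eqref{eq:HH}, and also for the Koper model.

The local geometry of folded nodes is due to \cite{Ben,SW,Wec,GH,BKW}. We prove the version that we need, which is a statement about Brouwer degree. In this way we do not have to know whether the secondary canards are unique or transverse.

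\subsection{Outline}
Section~\ref{sec:blowup} uses blowup to follow orbits from a cross-section to a folded node, in both time directions. In Section~\ref{sec:chaos} we match these orbits and obtain chaos. Section~\ref{sec:hopf} verifies the hypotheses near a singular Hopf bifurcation, and Section~\ref{sec:HH} treats \eqref{eq:HH}. Section~\ref{sec:disc} is a short discussion.

\section{The blowup approach}\label{sec:blowup}
We assume that $f$ and $g$ are smooth, meaning $C^r$ with $r$ fixed and sufficiently large. Subscripts denote partial derivatives, and $f_w$ is a row vector. In this section and the next we fix a parameter value $\lambda_0$.

\subsection{The reduced problem}
Set $\vare=0$ and $\lambda=\lambda_0$. The attracting and repelling sheets of $C$ are $C_a=C\cap\{f_x<0\}$ and $C_r=C\cap\{f_x>0\}$. The layer problem is $x'=f$, $w'=0$, and the reduced problem is $f=0$, $\dot w=g$. Multiplying the reduced vector field by $-f_x$ gives the desingularized field on $C$,
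\[
Z:\qquad x'=f_wg,\quad w'=-f_xg.
\]
It has the direction of the reduced flow on $C_a$ and the opposite direction on $C_r$. We suppose the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There is a folded node $p$. That is, $f=f_x=f_wg=0$, $f_{xx}\ne0$ and $f_w\ne0$ at $p$, and the linearization of $Z|_C$ at $p$ has two negative eigenvalues. Their ratio $\mu$ satisfies $0<\mu<1/3$.
\end{enumerate}
Let $k\ge1$ be the largest integer with $2k+1<1/\mu$. The strong stable manifold $\gamma$ of $p$ for $Z|_C$ is the singular strong canard.
\begin{enumerate}[label=(A\arabic*),start=2]
\item\label{A2} There are points $q_a=(x_a,w_*)$ and $q_r=(x_r,w_*)$ on $\gamma$ such that the arcs $[q_a,p)$ and $(p,q_r]$ of $\gamma$ lie in $C_a$ and $C_r$, respectively. Moreover, $f(x,w_*)\neq0$ for $x$ strictly between $x_a$ and $x_r$.
\item\label{A3} The vectors $g(q_a)$ and $g(q_r)$ are linearly independent.
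\end{enumerate}
The arc $[q_a,q_r]$ of $\gamma$ and the layer orbit from $q_r$ to $q_a$ form the \emph{singular cycle}. Condition \ref{A3} says that the return of the repelling part of $\gamma$ crosses $\gamma$ transversally at $q_a$.

The following normal form is standard \cite{SW}. By $O_j$ we denote a smooth function that is $O\bigl((|x|+|z|+|y|^{1/2}+\vare^{1/2})^j\bigr)$.

\begin{lemma}
For $\lambda$ near $\lambda_0$, after rescaling $\vare$ by a positive factor, there are coordinates $(x,y,z)$ near $p$, smooth in $(\vare,\lambda)$, in which $z$ increases along the orbits of \eqref{eq:sf} and
\begin{equation}\label{eq:nf}
\vare\frac{dx}{dz}=x^2-y+O_3,\qquad \frac{dy}{dz}=2(1+\mu(\lambda))x-2\mu(\lambda)z+O_2 .
\end{equation}
Here $\mu(\lambda)$ is smooth and $\mu(\lambda_0)=\mu$.
\end{lemma}
\begin{proof}
We have $g(p)\ne0$, since otherwise $DZ(p)$ would have rank at most one. The folded node therefore persists for $\lambda$ near $\lambda_0$, and we move it to the origin. Take linear slow coordinates $y=-f_w(p)w$ and $z$, with $\dot z=1$ at $p$. Dividing by $\dot z=1+O_1$ gives
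\[
\vare\frac{dx}{dz}=-y+c_1x^2+c_2xz+c_3z^2+c_4\vare+O_3,\qquad \frac{dy}{dz}=c_5x+c_6z+O_2,
\]
with $c_1\ne0$. Replace $x$ by $c_1x+c_2z/2$, and $y$ by $c_1y+(c_2^2/4-c_1c_3)z^2-(c_1c_4+c_2/2)\vare$. The first equation takes the required form, and the second becomes $dy/dz=c_7x+c_8z+O_2$. The linear part of $Z$ is then $x'=-c_7x-c_8z$, $z'=-2x$. Writing its eigenvalues as $-2c$ and $-2c\mu(\lambda)$, with $c>0$, we find $c_7=2c(1+\mu(\lambda))$ and $c_8=-2c^2\mu(\lambda)$. Finally, replace $(z,\vare)$ by $(cz,c\vare)$.
\end{proof}

The strong and weak eigendirections are $x=z$ and $x=\mu z$. The form of \eqref{eq:nf} is preserved by $(x,y,z)\mapsto(-x,y,-z)$, so every statement about forward orbits in $z\le0$ has a counterpart for backward orbits in $z\ge0$.

As in \cite{SW}, we use the blowup $(x,y,z,\vare)=(r\bar x,r^2\bar y,r\bar z,r^2\bar\vare)$. We work in the charts $\bar z=-1$ and $\bar\vare=1$.

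\subsection{The directional chart}
Put $x=-r_1x_1$, $y=r_1^2y_1$, $z=-r_1$ and $\vare=r_1^2\vare_1$. With $s=-\log r_1$ as time, \eqref{eq:nf} becomes
\begin{equation}\label{eq:K1}
\begin{aligned}
\vare_1\frac{dx_1}{ds}&=y_1-x_1^2+\vare_1x_1+O(r_1),\\
\frac{dy_1}{ds}&=2y_1-2(1+\mu)x_1+2\mu+O(r_1+|\lambda-\lambda_0|).
\end{aligned}
\end{equation}
Let $\kappa=\mu/12$ and
\[
B=\{(x_1,y_1):\ |x_1-\sqrt{y_1}|\le\kappa,\ \ \mu^2/4\le y_1\le4\}.
\]

\begin{lemma}\label{lem:B}
There are $\rho>0$ and $T\ge8/\mu$ such that the following holds in $B$, for $0\le r_1\le\rho$, $0\le\vare_1\le T^{-2}$ and $\lambda$ near $\lambda_0$. We have $dy_1/ds>0$ when $y_1=\mu^2/4$ or $y_1=4$, and $dy_1/ds<0$ when $y_1=1/4$. If $\vare_1>0$, then $|x_1-\sqrt{y_1}|$ has negative derivative when it equals $\kappa$.
\end{lemma}
\begin{proof}
Up to the error term,
\[
\frac{dy_1}{ds}=2(\sqrt{y_1}-1)(\sqrt{y_1}-\mu)-2(1+\mu)(x_1-\sqrt{y_1}).
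\]
The second term has modulus less than $2\mu/9$. The first exceeds $5\mu/6$ at $y_1=\mu^2/4$, exceeds $3$ at $y_1=4$, and is less than $-1/6$ at $y_1=1/4$. The last claim follows from
\[
\vare_1\frac{d}{ds}(x_1-\sqrt{y_1})=-(x_1+\sqrt{y_1})(x_1-\sqrt{y_1})+O(r_1+\vare_1).\qedhere
\]
\end{proof}

We fix $T$, but will decrease $\rho$ later. By the lemma, orbits can leave $B$ only through $y_1=4$, and they do so transversally. We give each orbit that starts in $B$ a \emph{label}. The label is $4$ if the orbit reaches $y_1=4$ while $\vare_1\le T^{-2}$. Otherwise it is the value of $y_1$ at $\vare_1=T^{-2}$. By transversality, the label is a continuous function of the initial point.

\subsection{The scaling chart}
Put $x=\sqrt\vare X$, $y=\vare Y$ and $z=\sqrt\vare\,t$. As $(\vare,\lambda)\to(0,\lambda_0)$, system \eqref{eq:nf} converges uniformly on compact sets to
\begin{equation}\label{eq:K2}
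X'=X^2-Y,\qquad Y'=KX-2\mu t,\qquad K:=2(1+\mu)<3,
\end{equation}
where $'=d/dt$. For $t<0$ the two charts are related by $x_1=X/t$, $y_1=Y/t^2$ and $\vare_1=t^{-2}$. Under this change, \eqref{eq:K2} is \eqref{eq:K1} without the error terms. There are two explicit solutions,
\begin{equation}\label{eq:primary}
X=ct,\qquad Y=c^2t^2-c,\qquad c\in\{\mu,1\},
\end{equation}
the weak and the strong canard.

We call a solution of \eqref{eq:K2} \emph{incoming} if $(x_1,y_1)\in B$ for all $t\le-T$. Its label is $Y(-T)/T^2$. Both solutions \eqref{eq:primary} are incoming, with labels $a_w=\mu^2-\mu/T^2$ and $a_s=1-1/T^2$.

\begin{lemma}\label{lem:in}
\begin{enumerate}[label=(\roman*)]
\item If $(X,Y)$ and $(\tilde X,\tilde Y)$ are distinct incoming solutions, then $\eta=Y-\tilde Y$ satisfies $\eta\ne0$ and $-1<\eta'/\eta<0$ for all $t\le-T$.
\item Each $a\in[a_w,4)$ is the label of exactly one incoming solution $(X_a,Y_a)$, and this solution depends continuously on $a$.
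\item If $a>a_w$, then $Y_a(t)/t^2>1/4$ for some $t\le-T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) With $\xi=X-\tilde X$ we have
\begin{equation}\label{eq:diff}
\xi'=(X+\tilde X)\xi-\eta,\qquad \eta'=K\xi .
\end{equation}
In the variable $\tau=-t\ge T$ this gives $\eta_{\tau\tau}=d(\tau)\eta_\tau-K\eta$, where $d=(x_1+\tilde x_1)\tau\ge5\mu T/6>5$. Since
\[
(\eta_\tau-\eta)_\tau=(d-1)(\eta_\tau-\eta)+(d-1-K)\eta,
\]
the cone $\eta_\tau\ge\eta\ge0$ and its negative are invariant for increasing $\tau$. Nonzero solutions in these cones grow at least exponentially, whereas $|\eta|\le4\tau^2$. Hence $\eta\neq0$ and $q:=\eta_\tau/\eta<1$ for all $\tau\ge T$. Next,
\begin{equation}\label{eq:ric}
q_\tau=d(\tau)q-K-q^2 .
\end{equation}
If $q\le0$ somewhere, then $q_\tau\le-K-q^2$ from there on, and $q$ tends to $-\infty$ in finite time. This is impossible because $\eta\neq0$.

(ii) Uniqueness follows from (i). For $T_1>T$, join the weak canard at time $-T_1$ to the side $y_1=4$ by a path in $B$. Along this path the label varies continuously from $a_w$ to $4$. So some solution with label $a$ stays in $B$ on $[-T_1,-T]$. A limit of such solutions as $T_1\to\infty$ is incoming and has label $a$. Limits of incoming solutions are incoming, so compactness and uniqueness give continuity.

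(iii) Suppose that $y_1\le1/4$ for all $t\le-T$, and let $(\tilde X,\tilde Y)$ be the weak canard. Then $d\le(1/2+\kappa+\mu)\tau$. Wherever $q\le3/\tau$, equation \eqref{eq:ric} gives
\[
(q-3/\tau)_\tau\le3\left(\tfrac12+\kappa+\mu\right)-K+3T^{-2}=-\tfrac12+\tfrac54\mu+3T^{-2}<-\tfrac1{24}.
\]
If this happened once, $q$ would eventually become negative, contrary to (i). Hence $q>3/\tau$ throughout, and $\eta$ grows at least like $\tau^3$. This contradicts $|\eta|\le4\tau^2$.
\end{proof}

\begin{lemma}
There is an $a^+\in(a_s,4)$ such that $(X_a,Y_a)$ extends to $t=0$ for every $a\in[a_w,a^+]$.
\end{lemma}
\begin{proof}
By continuous dependence it is enough to treat $a\le a_s$. Put $\xi=X_a-\mu t$ and $\phi=\xi'$. Then $\phi'=-2\xi(1-\phi)+2\mu t\phi$. The function $\mathcal E=\xi^2-\phi-\log(1-\phi)$, a form of the classical first integral for $\mu=0$ \cite{KS}, is proper on $\{\phi<1\}$. It satisfies
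\[
\mathcal E'=\frac{2\mu t\phi^2}{1-\phi}\le0\qquad\text{for }t\le0.
\]
It therefore suffices to find one $t\le-T$ with $\phi(t)<1$. By Lemma~\ref{lem:in}(i), $Y_a\le t^2-1$ for $t\le-T$. Hence $x_1\le1+\kappa$, that is, $\xi\ge(1+\kappa-\mu)t$. Since $\kappa<\mu$, we cannot have $\xi'\ge1$ on all of $(-\infty,-T]$.
\end{proof}

\subsection{The secondary canards}
Define
\[
\Gamma(a)=(X_a(0),Y_a(0)),\qquad S(X,Y)=(-X,Y),\qquad G(a,b)=\Gamma(a)-S\Gamma(b),
\]
for $a,b\in[a_w,a^+]$. The curve $\Gamma$ is continuous and injective. A zero of $G$ joins an incoming solution to the reflection of another, and so represents a canard.

For $a>a_w$ we use polar coordinates around the weak canard:
\[
(X_a-\mu t,\ Y_a-\mu^2t^2+\mu)=\Phi(R,\theta):=R(-\sin\theta,\cos\theta).
\]
By Lemma~\ref{lem:in}(i) and \eqref{eq:diff}, we can take $\theta\in(0,\pi/2)$ at $t=-T$. Continuing to $t=0$ defines continuous functions $R(a)>0$ and $\theta(a)$. We set $R(a_w)=0$. From \eqref{eq:primary} we get $\theta(a_s)=\pi$.

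We need some classical facts about the Hermite function $H_\nu(\zeta)=2^{\nu/2}e^{\zeta^2/2}U(-\nu-\frac12,\sqrt2\zeta)$, $\nu>0$, where $U$ is the parabolic cylinder function \cite[Chapter 12]{DLMF}. Up to a factor, $H_\nu$ is the only solution of $H''-2\zeta H'+2\nu H=0$ that grows at most exponentially as $\zeta\to+\infty$. It satisfies $H_\nu'=2\nu H_{\nu-1}$, and $H_\nu(0)=0$ only if $\nu$ is an odd integer. If $\nu>2j-1$, then $H_\nu$ has at least $j$ positive zeros.

\begin{lemma}\label{lem:twist}
The curve $\Gamma$ is differentiable at $a_s$, and both components of $\Gamma'(a_s)$ are nonzero. The limit $\theta(a_w):=\lim_{a\downarrow a_w}\theta(a)$ exists, and $\theta(a_w)>(k+1)\pi$.
\end{lemma}
\begin{proof}
Fix $c\in\{\mu,1\}$, and let $a$ tend to the label $\bar a$ of the corresponding solution \eqref{eq:primary}. Divide the difference of the two solutions by $T^2(a-\bar a)$. The quotient $(\xi,\eta)$ solves \eqref{eq:diff}, where $X+\tilde X\to2ct$ locally uniformly on $t\le0$. By Lemma~\ref{lem:in}(i), we have $\eta(-T)=1$ and $|\eta'(-T)|<1$. For $t\le-T$ we also have $\eta'<0$ and $1\le\eta\le e^{|t|}$.

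Every limit point therefore solves $\eta''=2ct\eta'-K\eta$ and grows at most exponentially as $t\to-\infty$. It follows that the quotient converges, locally uniformly on $t\le0$, to the solution with $\eta(-T)=1$ and
\[
\eta\propto H_\nu(-\sqrt c\,t),\qquad \xi\propto H_{\nu-1}(-\sqrt c\,t),\qquad \nu=(1+\mu)/c .
\]
For $c=1$ the indices are $1+\mu$ and $\mu$. Neither is an integer, which proves the first claim.

For $c=\mu$ we have $\nu-1=1/\mu>2k+1$, so the limit $\xi$ has at least $k+1$ zeros in $t<0$. None lies in $t\le-T$: there $\xi\le0$, and at a zero we would have $\xi'=-\eta<0$, so that $\xi>0$ just before it. The polar angle of the limit thus starts in $(0,\pi/2)$ at $t=-T$. By \eqref{eq:diff}, its derivative equals $1$ whenever $\xi=0$, so it crosses multiples of $\pi$ only upwards. It therefore exceeds $(k+1)\pi$ at $t=0$.
\end{proof}

\begin{lemma}\label{lem:deg}
There are open sets $\Omega_0,\dots,\Omega_k$, with pairwise disjoint compact closures in $(a_w,a^+)^2$, such that $G\ne0$ on $\partial\Omega_j$ and $\deg(G,\Omega_j,0)\ne0$ for each $j$.
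\end{lemma}
\begin{proof}
For $1\le j\le k$, define a continuous map on $Q=[a_w,a_s]^2$ by
\[
\Theta_j(a,b)=\bigl(R(a)-R(b),\ \theta(a)+\theta(b)-2\pi(j+1)\bigr).
\]
Every zero of $\Theta_j$ is a zero of $G$, because
\begin{equation}\label{eq:Gpolar}
G(a,b)=\Phi\bigl(R(a),\theta(a)\bigr)-\Phi\bigl(R(b),2\pi(j+1)-\theta(b)\bigr).
\end{equation}
The points $\Gamma(a_w)$ and $\Gamma(a_s)$ are fixed by $S$, and $\Gamma$ is injective. Hence the only zeros of $G$ on $\partial Q$ are the corners $(a_w,a_w)$ and $(a_s,a_s)$. At these corners the first component of $\Theta_j$ vanishes. The second is positive at $(a_w,a_w)$, by Lemma~\ref{lem:twist}, and equals $-2\pi j$ at $(a_s,a_s)$.

So $\Theta_j\ne0$ on $\partial Q$, and its argument changes by an odd multiple of $\pi$ along either half of $\partial Q$ between the two corners. Exchanging $a$ and $b$ exchanges the two halves and reflects $\Theta_j$ in the vertical axis. The two halves therefore contribute equally to the winding number along $\partial Q$. We conclude that $\deg(\Theta_j,\operatorname{int}Q,0)$ is odd.

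The zero sets of $\Theta_1,\dots,\Theta_k$ are disjoint compact subsets of $\operatorname{int}Q$. Let $\Omega_j$ be small neighborhoods of them. By \eqref{eq:Gpolar} we have $G=M_j\Theta_j$, where the matrix $M_j(a,b)$ is the average of $D\Phi$ over the segment joining the two arguments. On the zero set of $\Theta_j$ we have $\det M_j=R(a)>0$, so we may assume that $\det M_j>0$ on $\overline\Omega_j$. Multiplication by such a matrix function changes neither the zeros nor the degree. Hence $\deg(G,\Omega_j,0)$ is odd.

Finally, Lemma~\ref{lem:twist} shows that $G$ is differentiable at its zero $(a_s,a_s)$, with invertible derivative. We take $\Omega_0$ to be a small disc around this point.
\end{proof}

Zeros in $\Omega_j$ represent canards that make $j$ more turns around the weak canard than the strong canard does. We fix $a^->a_w$ and $c_0>0$ such that, for all $j$,
\begin{equation}\label{eq:c0}
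\overline\Omega_j\subset(a^-,a^+)^2,\qquad |G|\ge c_0\ \text{ on }\partial\Omega_j .
\end{equation}

\subsection{Perturbed dynamics}
Fix $x_*$ strictly between $x_a$ and $x_r$. For $w$ near $w_*$, the layer orbit through $(x_*,w)$ runs from a point $q_r(w)\in C_r$ to a point $q_a(w)\in C_a$.

In the directional chart, $C\cap B$ is a graph $x_1=\sqrt{y_1}+O(r_1)$, and $(x_1,y_1)\to(1,1)$ along $\gamma$ as $r_1\to0$. We decrease $\rho$ so that, for $0<r_1\le\rho$, this graph lies in $C_a$ and satisfies $|x_1-\sqrt{y_1}|<\kappa$, and $\gamma$ lies in the interior of $B$. We also arrange that this region contains neither $q_a$ nor $(x_*,w_*)$.

Follow the reduced orbit of $q_a(w)$ along $\gamma$ to $r_1=\rho$. Let $u_a(w)$ be its value of $y_1$ there, minus the value for $\gamma$. Then $u_a$ is a submersion that is constant along reduced orbits, so $\ker du_a(w_*)$ is spanned by $g(q_a)$. The same construction for the backward orbit of $q_r(w)$, in the reflected coordinates, gives a submersion $u_r$ with $\ker du_r(w_*)$ spanned by $g(q_r)$. By \ref{A3}, $(u_a,u_r)$ are coordinates near $w_*$. For small $\delta>0$ we set
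\[
W=\{|u_a|\le\delta,\ |u_r|\le\delta\},\qquad \Pi=\{x_*\}\times W,
\]
and we identify $\Pi$ with $W$. This section is disjoint from $C$.

Now let $(\vare,\lambda)\to(0,\lambda_0)$ with $\vare>0$. By Tikhonov's theorem, the forward orbit of $w\in\Pi$ converges to its layer orbit followed by its reduced orbit. The convergence is uniform in $w$ along compact pieces of reduced orbits in $C_a$. In particular, the orbit arrives at $r_1=\rho$ in the interior of $B$, and so it has a label $a_\vare(w)$. The function $a_\vare$ is continuous on $W$. We write $F^+_\vare(w)$ for the value of $(X,Y)$ at $t=0$, when it exists. Backward orbits define $b_\vare(w)$ and $F^-_\vare(w)$ in the same way. The dependence on $\lambda$ is suppressed.

\begin{lemma}\label{lem:pert}
For $(\vare,\lambda)$ close to $(0,\lambda_0)$, with $\vare>0$, the following holds.
\begin{enumerate}[label=(\roman*)]
\item We have $a_\vare=4$ on the side $u_a=\delta$, and $a_\vare<a^-$ on the side $u_a=-\delta$.
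\item The map $F_\vare^+$ is defined and continuous on $\{a^-\le a_\vare\le a^+\}$. The supremum of $|F^+_\vare-\Gamma\circ a_\vare|$ over this set tends to $0$ as $(\vare,\lambda)\to(0,\lambda_0)$.
\end{enumerate}
The same is true with $(a_\vare,u_a,F^+_\vare,\Gamma)$ replaced by $(b_\vare,u_r,F_\vare^-,S\Gamma)$.
\end{lemma}
\begin{proof}
Consider a sequence of orbits with $(\vare,\lambda)\to(0,\lambda_0)$ whose labels converge to some $a\in[a^-,a^+]$. They stay in $B$ for $-\rho/\sqrt\vare\le t\le-T$. Every limit point in the scaling chart is therefore an incoming solution with label $a$. By Lemma~\ref{lem:in}(ii) and continuous dependence, the orbits eventually extend to $t=0$ and converge to $(X_a,Y_a)$, locally uniformly on $t\le0$. By compactness of $[a^-,a^+]$, this proves (ii).

For (i), note that the reduced flow in $B$ is given by a scalar equation for $y_1(s)$, so its solutions are ordered. A reduced orbit other than $\gamma$ that stays in $B$ tends to the node along the weak direction, and then $y_1\to\mu^2$. The orbit with $u_a=\delta$ lies above $\gamma$, on which $y_1\to1$. It must therefore cross $y_1=4$ at some $r_1>0$. Tikhonov's theorem gives $a_\vare=4$ on this side.

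The reduced orbit with $u_a=-\delta$ lies below $\gamma$. It stays in $B$, and it has $y_1<1/4$ at some $r_1=\rho'>0$. By Tikhonov's theorem and Lemma~\ref{lem:B}, the perturbed orbits from this side stay in $B$ and satisfy $y_1\le1/4$ for $-\rho'/\sqrt\vare\le t\le-T$. If their labels were at least $a^-$ along some sequence, the first paragraph would produce an incoming solution contradicting Lemma~\ref{lem:in}(iii).

The statements about backward orbits follow by reflection.
\end{proof}

\section{Canard-induced chaos at a folded node}\label{sec:chaos}
We say that a flow has a \emph{horseshoe} if it has a compact uniformly hyperbolic invariant set, without equilibria, on which a section map is conjugate to a full shift on at least two symbols. We use Katok's theorem \cite{Kat} in the version for flows due to Lian and Young \cite{LY}: \emph{a $C^2$ flow on a compact manifold has a horseshoe if it has an ergodic invariant probability measure with positive entropy and only one zero Lyapunov exponent.}

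\begin{theorem}\label{thm:node}
Suppose \ref{A1}--\ref{A3}, and let $\mathcal U$ be a neighborhood of the singular cycle. Then $\Pi$ can be chosen so that, for all $(\vare,\lambda)$ close to $(0,\lambda_0)$ with $\vare>0$, the following holds.
\begin{enumerate}
\item The first return map $P_\vare$ of $\Pi$ has a compact invariant set $\Lambda_\vare$, whose orbits under the flow lie in $\mathcal U$. There is a continuous surjection $\Lambda_\vare\to\{0,\dots,k\}^{\mathbb Z}$ that semiconjugates $P_\vare$ to the shift. Every periodic sequence is the image of a periodic point of the same period. In particular, $h_{\mathrm{top}}(P_\vare|_{\Lambda_\vare})\ge\log(k+1)$.
\item System \eqref{eq:sf} has a horseshoe in $\mathcal U$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $(\vare,\lambda)$ so close to $(0,\lambda_0)$ that Lemma~\ref{lem:pert} holds and both suprema in (ii) are less than $c_0/2$. For $w,w'\in W$, write $w\xrightarrow{j}w'$ if
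\[
(a_\vare(w),b_\vare(w'))\in\overline\Omega_j\qquad\text{and}\qquad F^+_\vare(w)=F^-_\vare(w').
\]
In that case the forward orbit of $w$ and the backward orbit of $w'$ meet in $z=0$. The resulting orbit segment lies in $\mathcal U$, provided that $\rho$, $\delta$ and then $\vare$ and $|\lambda-\lambda_0|$ are small. It begins and ends with a fast piece on which $x$ is monotone. In between it stays close to $C$, and away from $\Pi$. Hence $w'=P_\vare(w)$.

We claim that for any $N\ge1$ and any $j_1,\dots,j_N\in\{0,\dots,k\}$ there are points with
\[
w_1\xrightarrow{j_1}w_2\xrightarrow{j_2}\cdots\xrightarrow{j_N}w_{N+1}=w_1 .
\]
We use a degree argument, in the spirit of covering relations \cite{ZG}. Let $l$ be the affine function with $l(-\delta)=a_w$ and $l(\delta)=4$. For $s\in[0,1]$ put
\[
a^{(s)}=(1-s)a_\vare+s\,l\circ u_a,\qquad b^{(s)}=(1-s)b_\vare+s\,l\circ u_r .
\]
With indices taken modulo $N$, define
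\begin{align*}
\mathcal O_s&=\bigl\{(w_i)\in W^N:\ (a^{(s)}(w_i),b^{(s)}(w_{i+1}))\in\Omega_{j_i}\text{ for all }i\bigr\},\\
\mathcal G_s(w_1,\dots,w_N)&=\bigl(G(a^{(s)}(w_i),b^{(s)}(w_{i+1}))\bigr)_{i=1}^N .
\end{align*}
By Lemma~\ref{lem:pert}(i), at each point of $\partial W$ one of $a^{(s)}$ and $b^{(s)}$ lies outside $[a^-,a^+]$. So $\bigcup_s\{s\}\times\mathcal O_s$ is relatively open in $[0,1]\times\R^{2N}$, and its closure lies in $[0,1]\times(\operatorname{int}W)^N$. On its relative boundary, one of the pairs $(a^{(s)}(w_i),b^{(s)}(w_{i+1}))$ belongs to $\partial\Omega_{j_i}$. The corresponding component of $\mathcal G_s$ then has norm at least $c_0$, by \eqref{eq:c0}.

By homotopy invariance, $\deg(\mathcal G_s,\mathcal O_s,0)$ does not depend on $s$. For $s=1$ the $N$ pairs form a coordinate system on $W^N$, and in these coordinates $\mathcal G_1$ is a product map. Thus
\[
\deg(\mathcal G_0,\mathcal O_0,0)=\pm\prod_{i=1}^N\deg(G,\Omega_{j_i},0)\ne0 .
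\]
On $\overline{\mathcal O}_0$, each component of the map $(F^+_\vare(w_i)-F_\vare^-(w_{i+1}))_{i=1}^N$ differs from the same component of $\mathcal G_0$ by less than $c_0$. The linear homotopy between the two maps therefore has no zero on $\partial\mathcal O_0$. So the former map has a zero in $\mathcal O_0$, which proves the claim. No smallness condition depended on $N$.

The bi-infinite chains $w_i\xrightarrow{j_i}w_{i+1}$ form a closed subset of $W^{\mathbb Z}$, and each is determined by $w_0$. Let $\Lambda_\vare$ be the set of these points $w_0$. It is compact, and $P_\vare$ restricts to a homeomorphism of it. The map $w_0\mapsto(j_i)$ is well defined and continuous, because the sets $\overline\Omega_j$ are compact and disjoint. Its image is compact and contains every periodic sequence, so it is the full shift space. This proves the first statement.

By the variational principle, $P_\vare|_{\Lambda_\vare}$ has an ergodic measure of positive entropy. Its suspension is an ergodic measure for the flow, of positive entropy by Abramov's formula. Multiply the vector field by a nonnegative cutoff function that is compactly supported in $\mathcal U$ and equals $1$ near the support of this measure. We regard the result as a vector field on the three-sphere. Ruelle's inequality, applied in both time directions, gives one positive and one negative Lyapunov exponent. The modified flow therefore has a horseshoe. This horseshoe contains no equilibria, so it lies where the cutoff is positive. There the two flows differ by a time change, and the second statement follows.
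\end{proof}

\section{Existence of singular cycles near a singular Hopf bifurcation}\label{sec:hopf}
We now suppose that an equilibrium lies on the fold at $(x,w,\vare,\lambda)=0$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} At the origin, $f=f_x=0$, $g=0$, $f_{xx}\ne0$ and $f_wg_x<0$.
\end{enumerate}
Let $f_w^\perp=(-f_{w_2},f_{w_1})^{\mathsf T}$, and define at the origin
\[
v=-\frac{f_wg_x}{f_{xx}},\qquad D=\det\bigl(g_x,\ g_wg_x+vg_{xx}\bigr),\qquad E=f_wg_wf_w^\perp+vf_{xw}f_w^\perp .
\]
Our sign condition is the following.
\begin{enumerate}[label=(B\arabic*),start=2]
\item\label{B2} $DE>0$.
\end{enumerate}
For the rest of this section $\vare=0$. In $(x,w)$-space, the common kernel of $df$ and $df_x$ at the origin is spanned by $(-f_{xw}f_w^\perp/f_{xx},f_w^\perp)$. On this vector $d(f_wg)$ takes the value $E\ne0$. Hence $(f,f_x,f_wg)$ are local coordinates, and they vanish at a unique point $p(\lambda)$, which is smooth in $\lambda$. At this point we can write
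\[
g=\omega(\lambda)f_w^\perp,\qquad\omega(0)=0 .
\]
The last assumption says that the unfolding is generic.
\begin{enumerate}[label=(B\arabic*),start=3]
\item\label{B3} $\omega'(0)\ne0$.
\end{enumerate}
Small singular cycles in this setting were found in \cite{K23}. We also need their transversality, and the side of the bifurcation on which they occur.

\begin{theorem}\label{thm:hopf}
Suppose \ref{B1}--\ref{B3}. Then \ref{A1}--\ref{A3} hold for every sufficiently small $\lambda$ with $f_{xx}E\,\omega'(0)\lambda>0$. The singular cycle lies within $O(|\lambda|^{1/2})$ of the origin, and
\begin{equation}\label{eq:mu}
\mu(\lambda)=\frac{f_{xx}E\,\omega'(0)}{(f_wg_x)^2}\,\lambda+O(\lambda^2).
\end{equation}
In particular, Theorem~\ref{thm:node} applies at each such $\lambda$, with $k\to\infty$ as $\lambda\to0$.
\end{theorem}
\begin{proof}
In the coordinates $(f_x,f_wg)$ on $C$, the linearization of $Z$ at $p(\lambda)$ is
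\[
\begin{pmatrix}-f_{xw}g&f_{xx}\\-(f_wg)_wg&(f_wg)_x\end{pmatrix}.
\]
Its trace is $f_wg_x<0$, and its determinant is $\omega(\lambda)(f_{xx}E+O(\lambda))$. This gives \ref{A1} and \eqref{eq:mu}.

At $\lambda=0$ the eigenvalues are $0$ and $f_wg_x$, and the latter has eigenvector $\partial_x$. The strong stable manifold $\gamma$ therefore exists for all small $\lambda$, including $\lambda=0$. It is a graph $w=\hat w(u,\lambda)$, smooth in both arguments, where $u$ is $x$ minus its value at $p(\lambda)$. We will see that the plane curve $u\mapsto\hat w$ has a cusp for $\lambda=0$, and that the cusp opens into a loop.

Along $\gamma$, both $f_wg$ and $f_x$ have a simple zero at $u=0$. So $\hat v=-f_wg/f_x$ is smooth there, and $\hat v(0,0)=v$. The invariance of $\gamma$ means that
\begin{equation}\label{eq:inv}
\hat w_u=g/\hat v .
\end{equation}
For $\lambda=0$ this gives $\hat w=g_xu^2/(2v)+O(u^3)$. Consequently, along $\gamma$,
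\begin{equation}\label{eq:gexp}
g=g_xu+\frac{u^2}{2v}\,(g_wg_x+vg_{xx})+O(u^3).
\end{equation}
Since $f_wg_x\ne0$, the functions
\[
\varphi=f_w(p(\lambda))\,\bigl(w-\hat w(0,\lambda)\bigr),\qquad\psi=\det(g_x(0),w)
\]
are affine coordinates on the $w$-plane. We restrict them to $\gamma$. From \eqref{eq:inv}, \eqref{eq:gexp} and $\det(g_x,f_w^\perp)=f_wg_x$ we obtain
\begin{align*}
\varphi(0,\lambda)&=\varphi_u(0,\lambda)=0,&\varphi_{uu}(0,0)&=-f_{xx},\\
\psi_u(u,0)&=\frac{D}{2v^2}u^2+O(u^3),&\psi_u(0,\lambda)&=-f_{xx}\,\omega(\lambda)\,(1+O(\lambda)).
\end{align*}
By the first line, there is a smooth parameter $s$ on $\gamma$, increasing with $u$, for which $\varphi=\pm s^2$. Write
\[
\psi(s,\lambda)-\psi(-s,\lambda)=s\,\chi(s,\lambda).
\]
Then $\chi$ is smooth and even in $s$. By the second line, $\chi_{ss}(0,0)$ has the sign of $D$, while $\chi(0,\lambda)$ is $O(\lambda)$ and has the sign of $-f_{xx}\omega(\lambda)$. By \ref{B2} and the choice of $\lambda$, these signs are opposite. Hence $\chi(\cdot,\lambda)$ has a simple zero $s_0>0$, with $s_0=O(|\lambda|^{1/2})$.

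The points $s=\pm s_0$ of $\gamma$ have the same value of $w$. In the coordinates $(\varphi,\psi)$, the two tangent vectors at this double point have determinant
\[
\pm2s_0\bigl(\psi_s(s_0,\lambda)+\psi_s(-s_0,\lambda)\bigr)=\pm2s_0^2\,\chi_s(s_0,\lambda)\neq0 .
\]
By \eqref{eq:inv}, this is \ref{A3}. The two branches of $\gamma$ lie in $C_a$ and $C_r$, because $f_x$ changes sign at $u=0$. Since $f_{xx}\ne0$, the function $f$ has no third zero on the fast fiber between the two points. This is \ref{A2}.
\end{proof}

\begin{remark}
Guckenheimer's normal form \cite{G08} is
\[
\vare\dot x=y-x^2,\qquad\dot y=z-x,\qquad\dot z=-\lambda-ax-by-cz .
\]
Here $E=1$, $D=-(a^2+ac+b)$ and $\omega=-\lambda$. So if $a^2+ac+b<0$, the system has a horseshoe for each small $\lambda>0$ and all $0<\vare\ll1$. The boundary $a^2+ac+b=0$ is the locus where Guckenheimer and Meerkamp \cite{GM} predicted, and computed, canard explosions.

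The Koper model \cite{Kop} is
\[
\vare\dot x=\varkappa y-x^3+3x-\lambda,\qquad\dot y=x-2y+z,\qquad\dot z=\vare_2(y-z),
\]
with $\varkappa<0<\vare_2$. At $x=y=z=1$ and $\lambda=\varkappa+2$ we find $E=\varkappa^2$, $D=\vare_2$ and $\omega'=-\vare_2/\varkappa^2$. For all such $\varkappa$ and $\vare_2$, the model therefore has a horseshoe for each $\lambda$ slightly above $\varkappa+2$ and all $0<\vare\ll1$.
\end{remark}

\section{Existence of chaos in the Hodgkin--Huxley equations}\label{sec:HH}
For $j=m,h,n$, write $j_\infty=\alpha_j/(\alpha_j+\beta_j)$. In this section a prime on a function of $V$ denotes $d/dV$. Put
\[
J=120\,m_\infty^3\,(115-V),\qquad\ell=J'/J,\qquad\Delta=h_\infty J'-36n_\infty^4-0.3,
\]
and
\[
d_h=\sigma(\alpha_h+\beta_h),\qquad d_n=\alpha_n+\beta_n,\qquad s_j=\frac{\alpha_j''/\alpha_j-\beta_j''/\beta_j}{\alpha_j'/\alpha_j-\beta_j'/\beta_j}\quad(j=h,n).
\]
The next lemma contains all the numerical information that we need. It only requires the values of elementary functions at $V=3$ and $V=4$.

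\begin{lemma}\label{lem:num}
Let $0<\sigma\le1$. The function $\Delta$ has exactly one zero $V_*$ in $[3,4]$. At this point
\[
\Delta'>0,\qquad J''>0,\qquad\ell>\frac1{V+12},\qquad d_h<d_n,\qquad s_n<s_h .
\]
\end{lemma}
\begin{proof}
For $u>0$ let $L(u)=-\Psi'(u)/\Psi(u)=(1-e^{-u})^{-1}-u^{-1}>0$. Then $L'(u)=u^{-2}-(2\cosh u-2)^{-1}$. Since $2\cosh u-2\ge u^2+u^4/12$, we have
\begin{equation}\label{eq:L}
(12+u^2)^{-1}\le L'(u)\le u^{-2}.
\end{equation}
The functions $A_m:=\alpha_m'/\alpha_m=0.1L(\frac{25-V}{10})$ and $A_n:=\alpha_n'/\alpha_n=0.1L(\frac{10-V}{10})$ are therefore positive and decreasing. We also have $\beta_h'/\beta_h=0.1(1-\beta_h)$ and
\[
\frac{j_\infty'}{j_\infty}=(1-j_\infty)\Bigl(\frac{\alpha_j'}{\alpha_j}-\frac{\beta_j'}{\beta_j}\Bigr),\qquad \ell=3(1-m_\infty)\Bigl(A_m+\frac1{18}\Bigr)-\frac1{115-V}.
\]
It follows that every function in the table below is monotone on $[3,4]$. The entries are correct to within one unit in the last digit.
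\begin{center}\footnotesize
\begin{tabular}{c|ccccccccccc}
$V$&$m_\infty$&$h_\infty$&$n_\infty$&$J$&$\ell$&$\alpha_h$&$\beta_h$&$\alpha_n$&$\beta_n$&$A_m$&$A_n$\\\hline
3&.0749&.4889&.3645&5.648&.3312&.0602&.0630&.0691&.1204&.0670&.0558\\
4&.0838&.4532&.3803&7.845&.3260&.0573&.0691&.0730&.1189&.0663&.0550
\end{tabular}
\end{center}
Using $J'=J\ell$, we find $\Delta(3)<-0.01$ and $\Delta(4)>0.1$. On $[3,4]$ we have $d_h<0.13<0.18<d_n$ and $\ell>0.325>1/15$. By \eqref{eq:L},
\[
\ell'>-3(0.084)(0.123)^2-\frac{0.03}{2.1^2}-\frac1{111^2}>-0.011 .
\]
Hence $J''/J'=\ell+\ell'/\ell>0.29$, and in particular $J''>0$. Moreover,
\[
h_\infty'/h_\infty>-(0.55)(0.15)>-0.09,\qquad 4n_\infty'/n_\infty<4(0.64)(0.069)<0.18 .
\]
At a zero of $\Delta$ we have $h_\infty J'>36n_\infty^4$, and so
\[
\Delta'>0.2\,h_\infty J'-0.18\cdot36n_\infty^4>0 .
\]
The zero is therefore unique. Finally, $\beta_h<0.07$ and $A_n<0.056$, and \eqref{eq:L} gives $A_n'<-0.0008$. Thus
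\begin{align*}
s_h&=\frac{0.01(1-\beta_h)(1-2\beta_h)-0.0025}{0.05+0.1(1-\beta_h)}>\frac{0.0054}{0.15}=0.036,\\
s_n&=A_n-\frac1{80}+\frac{A_n'}{A_n+1/80}<0.0435-\frac{0.0008}{0.0685}<0.032.\qedhere
\end{align*}
\end{proof}

Let $I_*$ be the current for which \eqref{eq:HH} has an equilibrium with $V=V_*$. It does not depend on $\sigma$. Numerically, $V_*\approx3.18$ and $I_*\approx4.83$, in agreement with \cite{RW}; these two values are not used below.

\begin{theorem}\label{thm:HH}
Fix $\sigma\in(0,1]$. There are $I^*>I_*$ and $c>0$ with the following property. For every compact interval $\mathcal I\subset(I_*,I^*)$ there is an $\vare_0>0$ such that, for all $I\in\mathcal I$ and all $\vare\in(0,\vare_0)$:
\begin{enumerate}
\item The Hodgkin--Huxley equations \eqref{eq:HH} have a horseshoe. In particular, they have positive topological entropy and infinitely many hyperbolic periodic orbits.
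\item A first return map of \eqref{eq:HH} has a compact invariant set on which it is semiconjugate onto the full shift on at least $\max\{2,\,c/(I-I_*)\}$ symbols. Every periodic sequence is realized by a periodic orbit.
\end{enumerate}
\end{theorem}
\begin{proof}
We first set $m=m_\infty(V)$ and pass to slow time. This gives a system \eqref{eq:sf} with $x=V$, $w=(h,n)$, $\lambda=I-I_*$ and
\begin{align*}
f&=I+hJ(V)-36n^4(V+12)-0.3(V-10.613),\\
g&=\bigl(d_h\,(h_\infty-h),\ d_n\,(n_\infty-n)\bigr)^{\mathsf T}.
\end{align*}
We verify \ref{B1}--\ref{B3} at the equilibrium $V=V_*$, $w=w_\infty(V_*)$, where $w_\infty=(h_\infty,n_\infty)^{\mathsf T}$.

At this point $f=0$, $g=0$, $f_V=\Delta=0$ and $f_{VV}=hJ''>0$. We have $f_h>0>f_n$ and $h_\infty'<0<n_\infty'$. The derivatives of $g$ are
\[
g_V=\begin{pmatrix}d_hh_\infty'\\d_nn_\infty'\end{pmatrix},\qquad
g_{VV}=\begin{pmatrix}s_hd_hh_\infty'\\s_nd_nn_\infty'\end{pmatrix},\qquad
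g_w=\begin{pmatrix}-d_h&0\\0&-d_n\end{pmatrix}.
\]
Hence $f_wg_V<0$, which gives \ref{B1} and $v>0$. Using $f_{Vw}=(\ell f_h,\ f_n/(V+12))$, we compute
\begin{align*}
D&=d_hd_nh_\infty'n_\infty'\,\bigl[(d_h-d_n)+v(s_n-s_h)\bigr],\\
E&=f_hf_n\,\Bigl[(d_h-d_n)+v\Bigl(\frac1{V+12}-\ell\Bigr)\Bigr].
\end{align*}
Both prefactors are negative, and so are both brackets, by Lemma~\ref{lem:num}. So $D>0$ and $E>0$, and \ref{B2} holds.

For \ref{B3}, let $(V_1,w_1)$ be the derivative of $p(\lambda)$ at $\lambda=0$, and let $\omega_1=\omega'(0)$. Differentiating $g=\omega f_w^\perp$ gives
\[
w_1=V_1w_\infty'+\omega_1\,(f_n/d_h,\ -f_h/d_n)^{\mathsf T}.
\]
Differentiating $f_V=0$ and $f=0$ then gives
\begin{align*}
\Delta'\,V_1&=-f_hf_n\Bigl(\frac{\ell}{d_h}-\frac1{(V+12)d_n}\Bigr)\omega_1,\\
1&=-(f_ww_\infty')\,V_1-f_hf_n\Bigl(\frac1{d_h}-\frac1{d_n}\Bigr)\omega_1 .
\end{align*}
By Lemma~\ref{lem:num}, the first equation makes $V_1$ a positive multiple of $\omega_1$. Since $f_ww'_\infty<0$, the second then forces $\omega_1>0$. Theorem~\ref{thm:hopf} now shows that $(f,g)$ satisfies \ref{A1}--\ref{A3} for all $I$ in an interval $(I_*,I^*)$, with $\mu=O(I-I_*)$.

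To return to four dimensions we use a center manifold, as in \cite{RW}. Append $\dot\vare=\dot I=0$ to \eqref{eq:HH}, and linearize at the equilibrium with $\vare=0$ and $I=I_*$. Put $d_m=\alpha_m+\beta_m$. The $(V,m)$-block has negative trace and determinant $-d_mf_V=0$, and its kernel is spanned by $(1,m_\infty')$. So one eigenvalue is negative and all the others vanish. There is therefore a smooth, normally attracting, local center manifold
\[
m=M(V,w,\vare,I),
\]
with $M_V=m_\infty'>0$ at the equilibrium. In slow time, the flow on it is $\vare\dot V=\tilde f$, $\dot w=g$, where $\tilde f$ is the first right-hand side of \eqref{eq:HH} evaluated at $m=M$.

For $\vare=0$, invariance of the center manifold gives $M_V\tilde f=d_m(m_\infty-M)$. We also have
\[
\tilde f-f=J_1\,(M-m_\infty),\qquad J_1=120h(115-V)(M^2+Mm_\infty+m_\infty^2)>0 .
\]
Together these give $f=(1+J_1M_V/d_m)\tilde f$. Near the equilibrium, $\tilde f|_{\vare=0}$ is thus $f$ times a positive function. Such a factor does not change $C_a$, $C_r$, the layer orbits or the reduced flow, and it only reparametrizes the orbits of $Z|_C$. So \ref{A1}--\ref{A3} hold for $(\tilde f,g)$ with the same $\mu$. After decreasing $I^*$, the singular cycles lie in the domain of the center manifold.

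We now apply Theorem~\ref{thm:node} at each point of $\mathcal I$ and pass to a finite subcover. The bound on the number of symbols follows from $k+1\ge(\mu^{-1}-1)/2$. The horseshoe is hyperbolic for \eqref{eq:HH} as well, because the direction normal to the center manifold is uniformly contracted.
\end{proof}

\section{Discussion}\label{sec:disc}
We have proved that the Hodgkin--Huxley equations are chaotic when recovery is slow. The mechanism is that of \cite{K21}, a canard together with a return that crosses it, with two differences. The symbols record the number of small turns near a folded node, rather than the choice between two crossings. Also, we match forward and backward orbits at the fold. For this reason we need no hypothesis comparing contraction along $C_a$ with expansion along $C_r$, such as assumption (A6) of \cite{K21}. The price is that our coding is only a semiconjugacy, and hyperbolicity is obtained afterwards from Katok's theorem.

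The chaotic solutions of Theorem~\ref{thm:HH} stay near the rest state and contain no action potentials. We do not claim that they attract an open set. Since $\vare_0$ is not explicit, the theorem says nothing about $\vare=1$. It would be interesting to know whether these horseshoes continue, in $I$ and $\vare$, to the one computed in \cite{GO}, and whether they make the firing threshold fractal in the way suggested there.

\begin{thebibliography}{99}\small
\bibitem{Ben} E.~Beno\^it, Canards et enlacements, \emph{Publ. Math. IH\'ES} 72 (1990), 63--91.
\bibitem{BKW} M.~Br{\o}ns, M.~Krupa and M.~Wechselberger, Mixed mode oscillations due to the generalized canard phenomenon, \emph{Fields Inst. Commun.} 49 (2006), 39--63.
\bibitem{Car} G.~A. Carpenter, A geometric approach to singular perturbation problems with applications to nerve impulse equations, \emph{J. Differential Equations} 23 (1977), 335--367.
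\bibitem{DIK} S.~Doi, J.~Inoue and S.~Kumagai, Chaotic spiking in the Hodgkin--Huxley nerve model with slow inactivation of the sodium current, \emph{J. Integr. Neurosci.} 3 (2004), 207--225.
\bibitem{DNK} S.~Doi, S.~Nabetani and S.~Kumagai, Complex nonlinear dynamics of the Hodgkin--Huxley equations induced by time scale changes, \emph{Biol. Cybern.} 85 (2001), 51--64.
\bibitem{Fen} N.~Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.
\bibitem{G08} J.~Guckenheimer, Singular Hopf bifurcation in systems with two slow variables, \emph{SIAM J. Appl. Dyn. Syst.} 7 (2008), 1355--1377.
\bibitem{GH} J.~Guckenheimer and R.~Haiduc, Canards at folded nodes, \emph{Mosc. Math. J.} 5 (2005), 91--103.
\bibitem{GM} J.~Guckenheimer and P.~Meerkamp, Unfoldings of singular Hopf bifurcation, arXiv:1107.3185 (2011).
\bibitem{GO} J.~Guckenheimer and R.~A. Oliva, Chaos in the Hodgkin--Huxley model, \emph{SIAM J. Appl. Dyn. Syst.} 1 (2002), 105--114.
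\bibitem{Hai} R.~Haiduc, Horseshoes in the forced van der Pol system, \emph{Nonlinearity} 22 (2009), 213--237.
\bibitem{HH} A.~L. Hodgkin and A.~F. Huxley, A quantitative description of membrane current and its application to conduction and excitation in nerve, \emph{J. Physiol.} 117 (1952), 500--544.
\bibitem{Kat} A.~Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.
\bibitem{Kop} M.~T.~M. Koper, Bifurcations of mixed-mode oscillations in a three-variable autonomous Van der Pol--Duffing model with a cross-shaped phase diagram, \emph{Physica D} 80 (1995), 72--94.
\bibitem{K21} K.~U. Kristiansen, A stiction oscillator under slowly varying forcing: Uncovering small scale phenomena using blowup, arXiv:2102.10658 (2021).
\bibitem{K23} K.~U. Kristiansen, The dud canard: Existence of strong canard cycles in $\R^3$, arXiv:2207.00875 (2022).
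\bibitem{KS} M.~Krupa and P.~Szmolyan, Extending geometric singular perturbation theory to nonhyperbolic points---fold and canard points in two dimensions, \emph{SIAM J. Math. Anal.} 33 (2001), 286--314.
\bibitem{Kuehn} C.~Kuehn, \emph{Multiple Time Scale Dynamics}, Springer, 2015.
\bibitem{LY} Z.~Lian and L.-S. Young, Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces, \emph{J. Amer. Math. Soc.} 25 (2012), 637--665.
\bibitem{DLMF} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{RW} J.~Rubin and M.~Wechselberger, Giant squid--hidden canard: the 3D geometry of the Hodgkin--Huxley model, \emph{Biol. Cybern.} 97 (2007), 5--32.
\bibitem{SW} P.~Szmolyan and M.~Wechselberger, Canards in $\R^3$, \emph{J. Differential Equations} 177 (2001), 419--453.
\bibitem{Ter} D.~Terman, Chaotic spikes arising from a model of bursting in excitable membranes, \emph{SIAM J. Appl. Math.} 51 (1991), 1418--1450.
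\bibitem{Wec} M.~Wechselberger, Existence and bifurcation of canards in $\R^3$ in the case of a folded node, \emph{SIAM J. Appl. Dyn. Syst.} 4 (2005), 101--139.
\bibitem{Zaks} M.~Zaks, On chaotic subthreshold oscillations in a simple neuronal model, \emph{Math. Model. Nat. Phenom.} 6 (2011), 149--162.
\bibitem{ZG} P.~Zgliczy\'nski and M.~Gidea, Covering relations for multidimensional dynamical systems, \emph{J. Differential Equations} 202 (2004), 32--58.
\end{thebibliography}
\end{document}
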